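# Pinned interfaces near four dimensions: Universality with respect to the bare disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop functional renormalization group for an interface in a random potential in $d=4-\epsilon$ dimensions. The roughness exponent $\zeta\approx0.2083\,\epsilon$ is known to be independent of the cutoff function. Its independence of the bare disorder has rested on numerical integration and on linearization around the fixed point. We prove that every bare covariance bounded by an integrable power law flows to one and the same fixed point, at zero or positive temperature. No monotonicity or closeness to the fixed point is assumed. The proof also establishes that this fixed point exists and is unique.

## I. Introduction

An elastic interface pinned by impurities is rough in internal dimensions $d\le4$. Domain walls in magnets with random bonds are the standard example. The exponent that describes the growth of the width is expected to be the same for all impurity potentials with short-ranged correlations. This is a strong claim, because near four dimensions the whole correlator of the potential is relevant, so that the space of couplings is infinite dimensional.

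Fisher [1] derived the functional renormalization group (RG) equation for this correlator and found numerically a fixed point with $\zeta\approx0.2083\,\epsilon$. Scheidl and Dinçer [2] recovered it with a smooth cutoff and showed that the exponent does not depend on the cutoff function. The expansion has since been carried to two loops [3] and three loops [4]. For lattice interfaces, rigorous bounds on the roughness were obtained in Ref. [5].

The RG calculations determine the exponent *at* a fixed point. It applies to a given system only if the flow from that system's correlator ends there. The evidence for this consists of the leading eigenvalues of the linearized flow [4,6,7] and of the observed convergence from particular initial conditions, such as a Gaussian [8]. Further short-ranged fixed points, with oscillating correlators, have been found numerically [9,10]. We know of no published argument that keeps the flow away from these, from limit cycles, or from irregular motion.

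The flow is a nonlinear diffusion whose exponent is not fixed by a conservation law. For *local* equations of this kind, such as Barenblatt's, convergence is proved by rescaling and comparing solutions [11,12]. We follow that general strategy. However, Fisher's equation is nonlocal, and its nonlocal term acts as a negative feedback, so that the usual comparison principle is not available.

We overcome this in two steps. First we show that on large scales every trajectory acquires a definite shape, expressed by a differential inequality for the force correlator. Then we show that this inequality is what makes a suitably subtracted difference of two trajectories keep its sign. Universality with respect to the bare disorder follows.

Section II defines the flow and states the theorem. Section III contains scaling bounds. The shape of the large-scale trajectories is derived in Sec. IV, and their uniqueness in Sec. V. Section VI discusses the results.

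## II. Model

The interface has the energy
$$\mathcal H=\int d^dx\,\Big\{\frac\gamma2(\nabla\phi)^2+V(\phi(\mathbf x),\mathbf x)\Big\},$$
where $V$ is centered and Gaussian with correlator $R_0(\phi_1-\phi_2)\,\delta^{(d)}(\mathbf x_1-\mathbf x_2)$. The function $R_0$ is a *covariance*, i.e., it is even and positive definite.

At one loop, the correlator on the length scale $e^\ell$ obeys [1,2,13]
$$\partial_\ell R_\ell=\epsilon R_\ell+T_\ell R_\ell''+\tfrac12R_\ell''^2-R_\ell''R_\ell''(0),\qquad T_\ell=T_0e^{-(d-2)\ell}.\tag{1}$$
Primes denote $\partial_\phi$. Constants depending on the stiffness and the cutoff function have been absorbed into $R_\ell$ and $T_\ell$. The field is not rescaled, so no exponent is put in by hand.

Set $R_\ell=e^{\epsilon\ell}R$ and $dt=e^{\epsilon\ell}d\ell$, with $t=0$ at $\ell=0$. We write
$$\Delta=-R'',\qquad N=R(0),\qquad a=\Delta(0),\qquad q=\Delta/a,\qquad b=1-q .$$
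Then Eq. (1) becomes
$$\partial_tR=-(a+T)\Delta+\tfrac12\Delta^2,\tag{2}$$
with $T(t)=T_0e^{-2\ell}$, which is integrable in $t$ for $d>2$. The squared width of the interface is measured by
$$\tau(t)=\int_0^t(a+T)\,dt'=\int_0^\ell\big[T_{\ell'}-R''_{\ell'}(0)\big]\,d\ell' .$$

By a *solution* we mean a continuous function $R(\phi,t)$ with $R(\cdot,0)=R_0$ that has the following properties for $t>0$:

* $R(\cdot,t)$ is a covariance, $\Delta$ is continuous in $(\phi,t)$, and Eq. (2) holds.
* $a(t)$ is bounded and nonincreasing.
* $\Delta''\le1/(3t)$ in the sense of distributions.

The last condition allows a cusp in $\Delta$. Appendix A shows that the smooth flow at $T>0$ has these properties, and that they survive the limit $T\to0^+$.

**Theorem.** *Let $R_0\not\equiv0$ be a $C^2$ covariance with $|R_0(\phi)|\le C(1+|\phi|)^{-\beta}$ for some $\beta>1$. Let $T(t)\ge0$ be smooth, nonincreasing and integrable. Then solutions exist, and every solution satisfies, as $t\to\infty$,*
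$$\frac t{\tau^2}\,R(\sqrt\tau\,\phi,t)\to R^*(\phi),\qquad \frac{d\ln\sqrt\tau}{d\ln t}\to\zeta_1 .\tag{3}$$
*The first limit is uniform in $\phi$, together with two derivatives. The pair $(\zeta_1,R^*)$ is independent of $R_0$ and $T$, and solves*
$$0=(1-4\zeta_1)R^*+\zeta_1\phi R^{*\prime}+\tfrac12(R^{*\prime\prime})^2-R^{*\prime\prime}R^{*\prime\prime}(0).\tag{4}$$

*Moreover, call a solution of Eq. (4), for any value of $\zeta_1$, regular if it is even, nonnegative and $O(|\phi|^{-\beta})$ for some $\beta>1$, and if its force correlator $\Delta$ is bounded, has a strict global maximum with a linear cusp at $0$, and has $\Delta''$ bounded above. Then $R^*$ is the only regular solution, up to $R(\phi)\to k^4R(\phi/k)$.*

Besides the maximum principle and interior Schauder estimates [14], we use two results on parabolic equations. A dot denotes $\partial_\tau$.

*Harnack's inequality* [15]. A nonnegative solution of $\dot\psi=D\psi''$ on $\mathbb R\times[\tau/2,2\tau]$ with $\frac12\le D\le\frac32$ obeys $\psi(0,\tau)\le C\psi(0,2\tau)$.

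*Sturm's theorem* [16]. Let $\dot\psi=D\psi''+E\psi'$ on a rectangle, with $D$ bounded away from zero and with $D,E$ smooth in $\phi$ and Lipschitz in $\tau$. Suppose $\psi\ne0$ on the lateral sides. Then the number of zeros of $\psi$ is finite after the initial time, is nonincreasing, and drops whenever a zero is multiple.

Below, $c$ and $C$ are positive constants that may change from line to line. Relations that involve $\dot a$ hold for almost every $\tau$, which suffices for the maximum principle.

## III. Scaling analysis

Let $G_\tau$ be the heat kernel. Viewing Eq. (2) as a heat equation with a source gives
$$R(t)=G_\tau*R_0+\tfrac12\int_0^tG_{\tau(t)-\tau(t')}*\Delta(t')^2\,dt'.\tag{5}$$
The second term is nonnegative. It is also a covariance, since products of covariances are covariances. Hence $a\ge-(G_\tau*R_0)''(0)>0$. If $\tau$ stayed bounded, $a$ would be bounded below, which is impossible by the definition of $\tau$.

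Thus $\tau\to\infty$, and we take $\tau$ as the flow parameter:
$$\dot R=R''+\frac{\Delta^2}{2(a+T)}=DR'',\qquad D=1-\frac{\Delta}{2(a+T)}\in\big[\tfrac12,\tfrac32\big].\tag{6}$$
The range of $D$ follows from $|\Delta|\le a$.

**Proposition 1.** *For all large $s\le\tau$,*
$$cN/\tau\le a\le CN/\tau,\qquad N(s)\le C(\tau/s)^{1/2}N(\tau),\tag{7a}$$
$$|R|\le CN\,(1+|\phi|/\sqrt\tau)^{-\beta},\tag{7b}$$
$$c\min(\phi^2/\tau,1)\le b\le C,\qquad q''\le C/\tau.\tag{7c}$$
*In addition, $\inf R\ge-o(N)$ and $T/a\to0$.*

*Proof.* Both terms in Eq. (5) are nonnegative at $\phi=0$. The second is a nonzero, nonnegative supersolution of the heat equation, so $N\ge c\tau^{-1/2}$.

The difference $G_\tau*R_0-(\int R_0)G_\tau$ is $o(1)$ in $L^1$ and uniformly $o(\tau^{-1/2})$. Since $\int R_0\ge0$, the negative part $R_-$ of $R$ obeys $\int R_-\to0$ and $\sup R_-=o(\tau^{-1/2})$. Harnack's inequality, applied to $R$ plus a constant of order $o(\tau^{-1/2})$, gives $N(\tau)\le CN(2\tau)$.

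Equation (6) gives $\dot N\le-a/2$. As $a$ is nonincreasing, $\tau a/4\le N(\tau/2)\le CN(\tau)$. Consequently $R\ge N-a\phi^2/2\ge N/2$ for $|\phi|\le c\sqrt\tau$. Because $R$ is a supersolution of the heat equation, for $\tau\ge2s$ we have
$$N(\tau)\ge\tau^{-1/2}\Big[c\sqrt s\,N(s)-C\!\int R_-(\cdot,s)\Big].$$
The last term is negligible for large $s$. This proves the second part of (7a).

The barrier $e^{C\tau}(1+\phi^2)^{-\beta/2}$ shows that the tail bound on $R_0$ persists for finite times. Fix a large $\tau_0$. For $\tau_1>\tau_0$ put
$$n=\max_{\tau_0\le s\le\tau_1}\sqrt s\,N(s)\le C\sqrt{\tau_1}\,N(\tau_1).$$
Since $\beta>1$, the function $Cn\tau^{(\beta-1)/2}|\phi|^{-\beta}$ is a supersolution of $\dot\psi=D\psi''$ for $|\phi|\ge M\sqrt\tau$, provided $M$ is large. It dominates $|R|$ at $\tau_0$ and on $|\phi|=M\sqrt\tau$. This proves (7b). In particular $R\le N/2$ at $\phi=C\sqrt\tau$, and $R\ge N-a\phi^2/2$ gives $a\ge cN/\tau$.

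Next, $\tau/2\le t\,a(\tau/2)+\int_0^\infty T\,dt$, so $ta\ge c\tau$. Hence $q''\le1/(3ta)\le C/\tau$. Also $T/a\to0$, because $tT\to0$.

A bounded function with $q''\le C/\tau$ obeys $|q'|\le C/\sqrt\tau$. Interpolation between this bound and (7b) shows that
$$q\to0\quad\text{uniformly as }|\phi|/\sqrt\tau\to\infty.\tag{8}$$
Thus $b\ge\frac12$ for $|\phi|\ge C\sqrt\tau$. Finally, $\Delta$ is a covariance, so $b(k\phi)\le k^2b(\phi)$ for integer $k$. This gives the lower bound in (7c). ∎

## IV. Renormalization group

### A. Rescaling

The bounds (7) are invariant under
$$R\to R_\Lambda(\phi,\tau)=R(\sqrt\Lambda\,\phi,\Lambda\tau)/N(\Lambda).$$
They control $R_\Lambda'''$ and $\dot R_\Lambda$, so by interpolation $\Delta_\Lambda$ is uniformly Hölder continuous in $\tau$ on compact intervals. Every sequence $\Lambda\to\infty$ therefore has a subsequence along which $R_\Lambda$ and $\Delta_\Lambda$ converge locally uniformly. The limit is nonnegative and solves
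$$\dot R=R''+\frac{\Delta^2}{2a},\qquad 0<\tau<\infty .\tag{9}$$

We call *complete trajectory* any even, nonnegative solution of Eq. (9), with $R$ and $\Delta$ continuous and $N>0$, that obeys (7) for all $0<s\le\tau$. Positive definiteness is not required. Property (8) holds as before. Our goal is to show that there is only one complete trajectory, up to a constant factor.

With $F=R'$ and $P=-\Delta'=ab'$, differentiation of Eq. (9) gives
$$\dot F=bF'',\qquad\dot\Delta=(b\Delta')',\qquad\dot P=bP''+3b'P'.\tag{10}$$
These equations are nondegenerate for $\phi>0$, so $R$ is smooth in $\phi$ there.

The complete trajectories with $N(1)=1$ and given constants in (7) form a compact set. For $\phi>0$ the convergence includes all $\phi$-derivatives. Hence a strict inequality, valid for all complete trajectories on a compact set of the scaled variable $\phi/\sqrt\tau$, holds with a uniform margin. We refer to this as *compactness*. From now on we take $\phi\ge0$.

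### B. General features

**Lemma 2 (cusp).** *The quantity $\kappa=q'(0^+)^2$ exists and satisfies $\dot a=-\kappa a$ and $c/\tau\le\kappa\le C/\tau$. Moreover $b'\ge c/\sqrt\tau$ for $0<\phi\le c\sqrt\tau$. Hence $b$ is comparable to $\min(\phi/\sqrt\tau,1)$.*

*Proof.* The one-sided derivative exists because $q''$ is bounded above, and $\kappa\le C/\tau$ follows from the bound on $q'$. Integrate $\dot\Delta=-\frac a2(b^2)''$ against a smooth function of unit mass supported in $(0,\delta)$. Two partial integrations and the limit $\delta\to0$ give $\dot a=-\kappa a$.

A direct calculation from Eq. (10) shows that $B=1/(ab)$ obeys
$$\dot B-bB''-3b'B'=-\dot a\,B^2\ge0.\tag{11}$$
Since $B\to\infty$ as $\phi\to0$, this barrier will replace a boundary condition at the origin.

By (7a) and the decrease of $N$, we have $a(\tau)\le a(\tau/\Lambda)/2$ for a fixed large $\Lambda$. Therefore $\kappa(s)\ge c/\tau$ at some $s\in[\tau/\Lambda,\tau]$. At that time $P\ge P_0-Q_0\phi$, with $P_0=a(s)\sqrt{\kappa(s)}$ and $Q_0=Ca(s)/s$. The function
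$$\psi=\frac{P_0-Q_0\phi}{1+3Q_0\int_s^\tau d\tau'/a}$$
solves $\dot\psi=3\psi\psi'/a$. Hence $Z=P-\psi$ obeys
$$\dot Z=bZ''+3b'Z'+(3\psi'/a)Z,\qquad \psi'<0 .$$
For $\eta>0$, the function $Z+\eta B$ is a supersolution that tends to $+\infty$ at both ends of the half-line. It is therefore nonnegative, and $\eta\to0$ gives $P\ge\psi$. The denominator of $\psi$ is bounded, so the remaining claims follow. ∎

Let $\mathcal L=\partial_\tau-b\,\partial_\phi^2$.

**Lemma 3 (positivity).** *Let $Z\ge0$ satisfy $\mathcal LZ\ge0$ for $\tau\ge s$. Suppose $Z(\cdot,s)\ge1$ on an interval of length $\delta\sqrt s$ inside $(0,\sqrt s/\delta)$. Then, for any $M$ and $1<k_1<k_2$,*
$$Z\ge\delta'\phi/\sqrt s\qquad\text{for }\phi\le M\sqrt s,\quad k_1s\le\tau\le k_2s .$$
*Here $\delta'>0$ depends only on $\delta,M,k_1,k_2$ and the constants in (7).*

*Proof.* Set $s=1$. Away from the origin this is the usual spreading of positivity for a uniformly parabolic equation.

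Near the origin, Lemma 2 gives $b\ge c_1\phi/2$ with a small $c_1>0$. Put $\tau_*=(1+k_1)/2$ and $\phi_*=c_1(k_1-\tau_*)/2$. The function
$$\phi\,[\phi-\phi_*+c_1(\tau-\tau_*)]$$
is a subsolution on $[0,\phi_*]$. It is nonpositive at $\tau_*$, vanishes at $\phi=0$, and is at least $\phi_*\phi$ for $\tau\ge k_1$. By the bound already obtained at $\phi=\phi_*$, a small multiple of it lies below $Z$. ∎

**Lemma 4 (tails).** *One has $R\le CNe^{-\phi^2/7\tau}$. For every $\Lambda>0$ there is an $M$ such that*
$$R'<0,\qquad R'''<0,\qquad \tau R''\ge\Lambda R\qquad\text{for }\phi\ge M\sqrt\tau .$$

The proof is given in Appendix B.

### C. Shape of the force correlator

**Lemma 5.** *At each time, $\Delta$ has exactly one critical point $\phi_1>0$, which is a nondegenerate minimum. Write $q(\phi_1)=-m$. Then $c\le m\le C$, and*
$$H:=\frac{\Delta+ma}{P}\le C\sqrt\tau\qquad\text{on }(0,\phi_1).$$

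*Proof.* Since $\dot N=-a/2\le-cN/\tau$, the typical sizes $N$, $N/\sqrt s$ and $N/s$ of $R$, $F$ and $\Delta$ diverge as $s\to0$. Any fixed level $z$ is thus negligible at early times. We fix $\tau$, count the crossings of $z$ at an early time $s$, and apply Sturm's theorem on $[s,\tau]$. In each case no crossing occurs near $\phi=0$ or at large $\phi$, so the degeneracy at the origin plays no role. Take $M$ from Lemma 4.

(i) The strong maximum principle gives $R>0$. Let $0<z<N(\tau)$. For small $s$, compactness gives $R>z$ on $[0,M\sqrt s]$, and $R$ decreases strictly beyond. So $R-z$ has one zero at time $s$, and at most one at time $\tau$. As $z$ is arbitrary and $R$ decreases near the origin, $F\le0$. The strong maximum principle gives $F<0$ for $\phi>0$.

(ii) Let $z<0$. For small $s$, the function $F$ decreases strictly on $[0,c\sqrt s]$, lies below $z$ on $[c\sqrt s,M\sqrt s]$, and increases strictly beyond. So $F-z$ has at most two zeros at time $\tau$. Hence $\Delta=-F'$ changes sign exactly once.

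This is true at all times. A multiple zero would force the number of zeros to drop, so Sturm's theorem shows that $\Delta$ has only one zero and that it is simple.

(iii) By compactness this zero is uniformly simple in scaled variables, and $|\Delta|\ge ca$ on the rest of $[0,M\sqrt s]$. Beyond $M\sqrt s$, the function $\Delta$ increases strictly. For $0\ne z<a(\tau)$, the function $\Delta-z$ therefore has at most two zeros at small $s$, and hence at $\tau$.

Thus $P$ changes sign exactly once. It is positive near the origin by Lemma 2 and negative in the tail by Lemma 4. As in (ii), its zero is unique and simple.

The bounds on $m$ and $H$ follow from compactness and, near the origin, from Lemma 2. ∎

The next statement is the shape inequality on which the comparison rests. It is proved with a two-point maximum principle, a device familiar from concavity estimates for diffusion equations [17].

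**Lemma 6.** *$H$ is nonincreasing in $\phi$. Consequently, for all $\phi>0$,*
$$K:=q'^2-\kappa\,\frac{q(q+m)}{1+m}\ge0.\tag{12}$$

*Proof.* Let $Y=\Delta+ma$ and $\sigma=-\partial_\tau(ma)=b\Delta''|_{\phi_1}>0$. Then
$$Y'=-P,\qquad\dot Y=bY''-P^2/a-\sigma .$$
Together with Eq. (10) and $HP'=-P(1+H')$, this gives
$$\dot H=bH''+\Big(3b'+\frac{2bP'}{P}\Big)H'+f(P),\qquad f(P)=\frac{2P}a-\frac\sigma P .$$
The function $f$ is strictly increasing. Also, $H$ extends continuously to $\phi_1$ with the value $0$.

Let $\Omega(\tau)\ge0$ be the supremum of $H(v)-H(u)$ over $0<u\le v\le\phi_1$. Suppose $\Omega(\tau_1)>\Omega(s)$ for some $\tau_1>s$. With $E=\eta e^{\Gamma(\tau-s)}$, consider
$$\Phi=H(v,\tau)-H(u,\tau)-E\,B(u,\tau),\qquad s\le\tau\le\tau_1 .$$
For small $\eta$, its maximum exceeds $\Omega(s)$. It is therefore attained at a time $\tau>s$ and at points $0<u<v<\phi_1$ with $H(v)>H(u)$.

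At $v$ we have $H'=0$ and $H''\le0$, so $\dot H(v)\le f(P(v))$.

At $u$ the function $H+EB$ has a local minimum, so $H'=EPB^2$. By (7c),
$$\frac{2bP'}{P}H'=-2q''EB\ge-\frac{2C}{s}EB .$$
Choose $\Gamma=2C/s$. Then Eq. (11) gives $\partial_\tau(H+EB)\ge f(P(u))$ at $u$.

Now $Y(v)<Y(u)$ and $H(v)>H(u)$ imply $P(v)<P(u)$. Hence $\dot\Phi<0$, which is impossible at this maximum.

Thus $\Omega(\tau_1)\le\Omega(s)\le C\sqrt s$ by Lemma 5. Letting $s\to0$ gives $\Omega=0$.

In particular $H\le H(0^+)=(1+m)/\sqrt\kappa$. On $(0,\phi_1)$ this yields
$$q'^2\ge\kappa\Big(\frac{q+m}{1+m}\Big)^2\ge\kappa\,\frac{q(q+m)}{1+m}.$$
For $\phi\ge\phi_1$ we have $-m\le q\le0$, and (12) is immediate. ∎

## V. RG flow and fixed point

### A. Comparison of two trajectories

Let $R$ and $\tilde R$ be complete trajectories. Quantities without a tilde, including $\mathcal L$, refer to $R$. Equation (9) gives
$$\mathcal L\tilde R=-\tfrac12\tilde a\,q^2+\tfrac12\tilde a\,(\tilde q-q)^2,\qquad \mathcal LR=-\tfrac12a\,q^2 .$$
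For a constant $\mu\ge0$, let $\rho=\tilde R-\mu R$ and $\rho_0=\rho(0,\tau)$. Since $\dot\rho_0=-(\tilde a-\mu a)/2$,
$$\mathcal L\rho\ge\dot\rho_0\,q^2.\tag{13}$$
This remains true if $\tilde R$ is shifted forward in $\tau$.

The right side of (13) is the nonlocal feedback, and it has no definite sign. To remove it, we introduce an auxiliary function $h(\tau)$ and set
$$W=\rho-\rho_0q^2-ha\,qb,\qquad y=2\rho_0-ha,\qquad\dot h=\frac{\lambda y}a,\qquad\lambda=\frac{\kappa m}{1+m}.\tag{14}$$
By Lemmas 2 and 5, $\lambda$ is comparable to $1/\tau$. Substituting $q=1-b$ gives
$$W=(\rho-\rho_0)+yb-(\rho_0-ha)b^2.\tag{15}$$
Hence $W(0)=0$ and $W'(0^+)=\sqrt\kappa\,y$.

From Eq. (10) and $\dot a=-\kappa a$ one finds
$$\mathcal Lq=\kappa q-q'^2,\qquad\mathcal Lq^2=-2(q'^2-\kappa q^2).$$
Also $K=q'^2-\kappa q^2-\lambda qb$. Inserting these relations into Eqs. (13) and (14) gives
$$\mathcal LW\ge y\,(q'^2-\kappa q^2)-\dot h\,a\,qb=yK.\tag{16}$$
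The source is now the slope of $W$ at the origin times a nonnegative function. The feedback has become positive.

**Lemma 7.** *If $W\ge0$ at a time $s$, then $W\ge0$ at all later times.*

*Proof.* We have $\mathcal Lb=K+(\lambda-\kappa)qb$. Let
$$Z=W+\eta e^{\Gamma(\tau-s)}b,\qquad\hat y=y+\eta e^{\Gamma(\tau-s)},$$
where $\Gamma\ge\sup|(\lambda-\kappa)q|$. Then $\mathcal LZ\ge\hat yK$ and $Z'(0^+)=\sqrt\kappa\,\hat y$.

The function $\hat y$ is continuous and initially positive. Suppose it first vanishes at $\tau_1$. On $[s,\tau_1]$, the function $Z$ is a bounded supersolution, is zero at $\phi=0$, and is initially at least $\eta b$. So $Z\ge0$, and Lemma 3 gives $Z'(0^+,\tau_1)>0$, a contradiction.

Hence $\hat y>0$ and $Z\ge0$ at all later times. Let $\eta\to0$. ∎

For $s\le1$, (7a) gives $|\rho_0|/a\le C\sqrt s$. We may therefore choose the solution of Eq. (14) that vanishes at $\tau=0$:
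$$h(\tau)=\int_0^\tau\frac{2\lambda\rho_0}{a}\,e^{-\int_s^\tau\lambda}\,ds=\int_0^\tau\frac{\lambda y}{a}\,ds.\tag{17}$$
With this choice we write $W[\rho]$, $y[\rho]$ and $h[\rho]$. All three are linear in $\rho$.

**Lemma 8.** *$W[\tilde R]\ge0$. In particular, $W[R]\ge0$.*

*Proof.* Fix $s$, take $\rho(\phi,\tau)=\tilde R(\phi,\tau+\Lambda s)$, and start with $h(s)=\rho_0/a$. Then $W=\rho-\rho_0q$ at time $s$.

For $\phi\ge M\sqrt s$ this is positive, because $q<0$. For $\phi\le M\sqrt s$ we have
$$\rho/\rho_0\ge1-C\phi^2/(\Lambda s),\qquad q\le1-c\min(\phi/\sqrt s,1).$$
So $W\ge0$ at time $s$ if $\Lambda$ is large, independently of $s$. By Lemma 7 it stays so.

As $s\to0$, the time shift and $h(s)$ both tend to zero, and $W\to W[\tilde R]$. ∎

Let $r(\tau)=\tilde N/N$.

**Lemma 9.** *Suppose $W[\rho]\ge0$ at all times. Suppose also that, at time $s$, $W[\rho]\ge\delta\tilde N$ on an interval of length $\delta\sqrt s$ inside $(0,\sqrt s/\delta)$. Then*
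$$W[\rho]\ge\delta'\,r\,W[R]\qquad\text{at time }4s,$$
*where $\delta'>0$ depends only on $\delta$ and the constants in (7).*

*Proof.* The first hypothesis gives $y\ge0$, and then $h\ge0$ by Eq. (17). Therefore
$$0\le ha\le2\rho_0\le2\tilde N,\qquad\mu N\le\tilde N.\tag{18}$$
By Eq. (16), $W[\rho]$ is a supersolution. Lemma 3 gives $y\ge\delta_1\tilde N$ on $[2s,4s]$, and Eq. (17) gives $ha\ge\delta_2\tilde N$ at time $4s$.

In the tail, $q<0$, $b\ge1$ and $\tilde R\ge0$. Hence
$$W[\rho]\ge|q|\,\Big(ha-\mu a\frac{R}{R''}-\rho_0|q|\Big).$$
By Lemma 4 and Eq. (8), the last two terms are arbitrarily small multiples of $\tilde N$ for large $\phi/\sqrt\tau$. So there is an $M$ such that, at $\tau=4s$,
$$W[\rho]\ge\tfrac12\delta_2\tilde N|q|\qquad\text{for }\phi\ge M\sqrt\tau .$$
For $\phi\le M\sqrt\tau$, Lemma 3 gives $W[\rho]\ge\delta_3\tilde N\phi/\sqrt\tau$.

On the other hand, (18) also holds for $W[R]$, with $N$ in place of $\tilde N$. Equation (15) then gives $W[R]\le CN\phi/\sqrt\tau$ everywhere. In the tail, $R\le\tau R''\le CN|q|$ gives $W[R]\le CN|q|$. Comparing these bounds proves the claim. ∎

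### B. Uniqueness

**Proposition 10.** *Any two complete trajectories are proportional.*

*Proof.* Define
$$\mu_*(\tau)=\sup\{\mu\ge0:\ W[\tilde R]\ge\mu W[R]\text{ at time }\tau\}.$$
By Lemma 7, $\mu_*$ is nondecreasing.

We first compare $\mu_*$ with $r$. The part $[\tau/2,\tau]$ of the first integral in Eq. (17) gives $h[\tilde R]\,a\ge c\tilde N$. Since $q$ is small and negative in the tail, $W[\tilde R]\ge\tilde R$ there. By compactness, $W[\tilde R]\ge c\tilde N$ on $[M\sqrt\tau,2M\sqrt\tau]$. Lemma 9 with $\mu=0$ now gives $\mu_*\ge cr$ at all times.

The same bound for $\tilde R=R$, combined with Lemma 3, gives $y[R]\ge cN$. As $y[\tilde R]\le2\tilde N$, comparison of the slopes at the origin gives $\mu_*\le Cr$.

It follows that $r(s)\le Cr(\tau)$ for $s\le\tau$. Exchanging the two trajectories gives the same inequality for $1/r$. Thus $r$ is bounded above and below on $(0,\infty)$, and $\mu_0=\mu_*(0^+)$ is positive and finite.

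Let $\rho=\tilde R-\mu_0R$. Then $W[\rho]\ge0$ at all times. We claim that $y[\rho]/\tilde N\to0$ as $\tau\to0$.

Suppose instead that $y\ge\delta\tilde N$ along a sequence $s_j\to0$. Equations (15) and (18) and Lemma 2 give
$$W[\rho]\ge\tilde N\,\big(c\delta\phi/\sqrt{s_j}-C\phi^2/s_j\big)\qquad\text{for }\phi\le\sqrt{s_j}.$$
Lemma 9 therefore applies at every $s_j$, with constants independent of $j$. It gives $\mu_*(4s_j)\ge\mu_0+\delta'\inf r$. This contradicts the definition of $\mu_0$ and proves the claim.

Equation (17) now gives $h=o(\tau)$, so $\rho_0=(y+ha)/2=o(N)$. In other words, $r(0^+)$ exists and equals $\mu_0$. By (18), $\rho_0\ge0$ at all times, i.e., $r(\tau)\ge r(0^+)$. Exchanging the trajectories gives the opposite inequality.

Hence $\rho_0\equiv0$. Then $h\equiv0$ by Eq. (17), and $\rho=W[\rho]\ge0$. Exchanging the trajectories once more gives $\rho\le0$. ∎

### C. Convergence

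Complete trajectories exist by Sec. IV A. A rescaled complete trajectory is again complete, so by Proposition 10 it is a multiple of the original one. The factor is continuous and multiplicative in $\Lambda$, hence a power. The unique trajectory with $N(1)=1$ therefore has the form
$$\tau^{-\alpha/2}\,\hat R(\phi/\sqrt\tau),\qquad\hat R(0)=1.$$
The relation $\dot N=-a/2$ gives $\alpha=-\hat R''(0)>0$.

Return to an arbitrary solution of Eq. (2). All subsequential limits of $R_\Lambda$ coincide, so $R(\sqrt\tau\phi,\tau)/N\to\hat R$ together with two derivatives. The convergence is uniform by (7b), (8) and interpolation. It also follows that
$$\frac{\tau a}{N}\to\alpha,\qquad\frac{a(z\tau)}{a(\tau)}\to z^{-1-\alpha/2}\quad\text{for each }z>0 .$$
Since $a+T$ is nonincreasing and $T/a\to0$, dominated convergence gives
$$2\,\frac{d\ln\sqrt\tau}{d\ln t}=\frac{t(a+T)}\tau=\int_0^1\frac{(a+T)(\tau)}{(a+T)(z\tau)}\,dz\ \longrightarrow\ \frac2{4+\alpha}.$$
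This proves Eq. (3) with
$$\zeta_1=\frac1{4+\alpha},\qquad R^*=\frac{2\zeta_1}\alpha\,\hat R .$$
Inserting the self-similar form into Eq. (9) gives Eq. (4). The function $R^*$ is regular by (7) and Lemma 2.

Conversely, take any regular solution $R$ of Eq. (4), with some value of $\zeta_1$. Evaluating the equation at $\phi=0$, and integrating it over the real line, gives
$$(1-4\zeta_1)R(0)=\tfrac12a^2,\qquad(5\zeta_1-1)\int R=\tfrac12\int\Delta^2.\tag{19}$$
Hence $\frac15<\zeta_1<\frac14$, and $\alpha=(1-4\zeta_1)/\zeta_1$ lies in $(0,1)$. Rescale the solution so that $a=2\zeta_1$. Then $\tau^{-\alpha/2}R(\phi/\sqrt\tau)$ solves Eq. (9) and obeys (7), so it is a complete trajectory. By Proposition 10 it is the one found above. Together with Appendix A, this proves the theorem. ∎

## VI. Results and discussion

The fixed point selected numerically in Refs. [1,2,4] is positive and rapidly decaying, and its force correlator has a cusped maximum. It is thus the regular solution of the theorem. With the numerical value of Ref. [4],
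$$\zeta_1=0.2082980628(7).$$

In terms of the original flow (1), every admissible bare correlator obeys
$$\frac{d\ln\sqrt\tau}{d\ell}\to\zeta_1\epsilon,\qquad\tau^{-2}R_\ell(\sqrt\tau\,\phi)\to\epsilon R^*(\phi).$$
This holds for $0<\epsilon<2$ at any bare temperature, and for all $\epsilon>0$ at $T_0=0$. In $d=4$ one has $t=\ell$, and the width on a length scale $L$ is $(\ln L)^{\zeta_1+o(1)}$.

Reference [2] showed that the exponent of the fixed point is independent of the cutoff. The theorem adds that it is the exponent reached by the flow, whatever the bare covariance and temperature. The bare correlator may oscillate, contain many length scales, have zero integral, or decay only as an integrable power. The oscillating fixed points are never approached from such a covariance, and there are no cycles.

The proof also establishes properties of the fixed point that are usually read off from plots. The function $R^*$ is a covariance, being a limit of covariances. It is positive, decreases for $\phi>0$, and has a Gaussian bound. On $\phi>0$ its force correlator has a single zero and a single minimum. Equation (19) places $\zeta_1$ strictly between the Flory value $1/5$ and $1/4$.

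The result has the following limits.

* It concerns the one-loop equation (1), which we take from Refs. [1,2,13]. We do not derive that equation from the Hamiltonian or add a coefficient to the $\epsilon$ expansion.
* We obtain no rate of convergence, so a slowly varying factor in the amplitude is not excluded.
* Some decay of $R_0$ is necessary, since long-ranged correlators have other fixed points [1]. The expected threshold is $\beta=\alpha\approx0.80$, and the range $\alpha<\beta\le1$ is not covered.
* The displacement has one component. For several components [18], an analogue of inequality (12) would be needed.

## Appendix A: Regularization

First let $T(t)>0$ and let $R_0$ be a Schwartz function. The force correlator obeys
$$\partial_t\Delta=\big[(T+a-\Delta)\Delta'\big]'.$$
This is a quasilinear parabolic equation in which the nonlocal quantity $a=\Delta(0)$ enters only the coefficient. Standard Schauder theory gives a local smooth solution in the Schwartz class, and $R$ is recovered from Eq. (2).

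*Positive definiteness is preserved.* Write $R=\int n(k)e^{ik\phi}dk$ and $g=k^2n$. Then
$$\partial_tn=\tfrac12\,g*g-(T+a)\,g .$$
Let $I_\pm$ be the integrals of the positive and negative parts $g_\pm$, so that $a=I_+-I_-$. Since $(g*g)_-\le2g_+*g_-$,
$$\frac d{dt}\int n_-\le I_+I_--(T+a)I_-=I_-(I_--T).$$
Initially $n_-=0$. As long as $I_-<T$, this inequality keeps $n_-=0$ and hence $I_-=0$. By continuity, $n\ge0$ throughout.

*Bounds.* Positive definiteness gives $|\Delta|\le a$ and $\partial_ta=T\Delta''(0)\le0$. With $A=T+a-\Delta\ge T$,
$$\partial_t\Delta'=A\Delta'''-3\Delta'\Delta'',\qquad\partial_t\Delta''=A\Delta''''-4\Delta'\Delta'''-3\Delta''^2 .$$
By the maximum principle, the first equation bounds $|\Delta'|$ by its initial supremum. The coefficient $A$ is then Hölder continuous, and the solution extends to all times. The second equation gives $\Delta''\le1/(3t)$, which is the Aronson–Bénilan estimate [19] for this flow.

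*General data.* For $T\ge0$ and $R_0$ as in the theorem, use the temperature $T+\eta$ and the Schwartz covariance $e^{-\eta\phi^2}(G_\eta*R_0)$. Uniformly in small $\eta$,
$$a\le C,\qquad|\partial_tR|\le C,\qquad|\Delta'|\le C/\sqrt t .$$
Along a subsequence $\eta\to0$, therefore, $R$ converges locally uniformly for $t\ge0$, and $\Delta$ does so for $t>0$. The limit is a solution in the sense of Sec. II. The theorem applies to every such limit, so uniqueness of the initial-value problem at $T=0$ is not needed.

## Appendix B: Tails

We prove Lemma 4. By scaling it suffices to take $\tau=1$ and $N(1)=1$. Then $N(s)\le Cs^{-1/2}$ for $s\le1$.

*Gaussian bound.* Equation (9) reads $\dot R=DR''$ with $D=1-q/2$. By Eq. (8), $D\le\frac32$ for $\phi\ge M\sqrt\tau$ if $M$ is large. Put $\delta=(\beta-1)/4$. After enlarging $M$, both $\tau^{-1/2}e^{-\phi^2/7\tau}$ and $\tau^\delta\phi^{-\beta}$ are supersolutions in this region. For the first, this uses $\frac17-\frac32\cdot\frac4{49}=\frac1{49}>0$.

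By (7b), $R(\phi,s)\le Cs^{2\delta}\phi^{-\beta}$. The maximum principle on $s\le\tau\le1$ gives
$$R\le C\tau^{-1/2}e^{-\phi^2/7\tau}+C(s\tau)^\delta\phi^{-\beta}.$$
Letting $s\to0$ proves the Gaussian bound. Interior estimates for Eq. (10) then show that each $\phi$-derivative of $R$ is $O(e^{-\phi^2/7+C\phi})$ for $\phi\ge1$ and $\frac1{10}\le\tau\le1$.

*Signs.* Duhamel's formula from time $\frac1{10}$ gives
$$R(\phi,1)=\int G_{9/10}(\phi-v)\,R(v,\tfrac1{10})\,dv+\int_{1/10}^1\!ds\int G_{1-s}(\phi-v)\,\frac{\Delta^2}{2a}(v,s)\,dv .$$
Both densities are nonnegative. Fix $J\ge3$. With a smooth cutoff, split them into a far part supported in $v\le\phi-J$ and a near part supported in $v\ge\phi-J-1$. The cutoff is held fixed when differentiating.

Let $I$ be the contribution of the far part to $R$. Since $R(v,\frac1{10})\ge c$ on $[0,c]$, we have $I\ge ce^{-\phi^2/3.6}$ for large $\phi$.

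The near part contributes $O(e^{-2\phi^2/7+C_J\phi})$ to $R$ and to its first three derivatives. In the first integral, the density is $O(e^{-10v^2/7})$ and the kernel is smooth. In the second, the derivatives can be moved onto the density, which is quadratic in $\Delta$. Since $2/7>1/3.6$, these contributions are $o(I)$ as $\phi\to\infty$.

For arguments at least $J$ and times at most $1$, the heat kernel satisfies
$$-G'\ge G,\qquad G''\ge\tfrac16J^2G,\qquad-G'''\ge G .$$
Hence, as $\phi\to\infty$,
$$R=(1+o(1))I,\qquad-R',\,-R'''\ge(1-o(1))I,\qquad R''\ge\big(\tfrac16J^2-o(1)\big)I .$$
All errors depend only on $J$ and the constants in (7). Since $J$ is arbitrary, Lemma 4 follows. ∎
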